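# Generic points of the Teichmüller space of the solenoid have no extremal map and no geodesic to the basepoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein, Markovic and Šarić proved that a generic point of the Teichmüller space of the universal hyperbolic solenoid has no extremal representative of Teichmüller type. They left open whether other extremal maps, or at least geodesics, always exist. We prove that a generic point has no extremal representative at all and is not joined to the basepoint by any geodesic. We also prove that extremal maps, and geodesics from the basepoint, are unique whenever they exist.

## 1. Known results and new results

Let $T$ be the Teichmüller space of the universal hyperbolic solenoid $\mathcal H$, with Teichmüller metric $d$. As in [EMS], the basepoint $0$ is lifted from a closed hyperbolic surface. *Generic* means outside a set of the first Baire category.

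Sullivan [Su] introduced $T$. Šarić [Sa] proved that maps of Teichmüller type are uniquely extremal and determine unique geodesics. These are the maps with Beltrami coefficient $k|\varphi|/\varphi$, where $\varphi$ is a transversely continuous holomorphic quadratic differential. The strongest non-existence result I know of is the following.

**Theorem (Epstein–Markovic–Šarić [EMS]).** *A generic point of $T$ has no representative of Teichmüller type.*

Two problems are left open in [EMS]. Does every class contain some extremal map? Is every point joined to $0$ by a geodesic? I know of no later progress on either. We show that both answers are negative, even generically. Put
$$[0,\tau]=\{p\in T:\ d(0,p)+d(p,\tau)=d(0,\tau)\}.$$

**Theorem 1.** *For generic $\tau\in T$:*

1. *The class $\tau$ contains no extremal map, even among all homeomorphisms of solenoids that are quasiconformal on leaves.*
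2. *The set $[0,\tau]$ is finite. In particular, no geodesic joins $0$ to $\tau$.*

Each part implies the theorem of [EMS]. Taking the nonzero point of $[0,\tau]$ nearest to $0$ gives the following.

**Corollary.** *The space $T$ is not geodesic. There are points $p\ne0$ arbitrarily close to $0$ with $[0,p]=\{0,p\}$.*

The second theorem extends Šarić's uniqueness results to all points. It also shows that transverse continuity cannot be dropped from Theorem 1(1).

**Theorem 2.**

1. *Every $\tau\in T$ has at most one extremal representative, and is joined to $0$ by at most one geodesic.*
2. *A generic $\tau$ is represented, on almost every leaf, by a measurable Beltrami coefficient on $\mathcal H$ of constant dilatation $e^{d(0,\tau)}$.*

**Outline.** Approximate $\tau$ by points lifted from closed surfaces. If $\tau$ is generic and has an extremal map or a geodesic, the entire Teichmüller rays through these points must converge near almost every leaf (§4). Along the limit ray, moduli of quadrilaterals grow more slowly than the dilatation (§3). However, non-amenability lets us choose approximations whose differentials converge to an integrable differential on a half-disc (§5). This forces some modulus to grow as fast as the dilatation (§§6–7).

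## 2. Setting

Let $U$ be the upper half-plane, $\mathbb G=\mathrm{PSL}_2(\mathbb R)$, and $K_t=(1+t)/(1-t)$. Let $\mathcal Q$ be the set of quasiconformal self-maps of $U$ fixing $0,1,\infty$, with the uniform spherical metric. Write $w^\mu\in\mathcal Q$ for the map with Beltrami coefficient $\mu$.

We use two standard facts [LV]. The $K$-quasiconformal elements of $\mathcal Q$ form a compact set. If such maps converge, and their coefficients converge in measure on an open set, then the limit map has the limit coefficient there. Convergence in measure on $U$ is always meant locally.

### The space $T$

Let $U/G$ be the closed surface defining the basepoint. The letter $\Gamma$ denotes a finite-index subgroup of $G$. The points of $\mathcal P=\bigcup_\Gamma T(U/\Gamma)$ are called *periodic*, and $\mathcal P^*=\mathcal P\setminus\{0\}$.

We use the standard description of $T$ ([Su], [NS], [Sa]; see [EMS, §2]). It is the completion of $\mathcal P$ for the classical Teichmüller metrics $d=\log K$, and it injects into the universal Teichmüller space. In particular it is separable. Define $K(\tau)$ and $k(\tau)$ by
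$$K(\tau)=e^{d(0,\tau)}=K_{k(\tau)}.$$

The unit tangent bundle of $\mathcal H$ is the compact metrizable space $X=\varprojlim\Gamma\backslash\mathbb G$. The group $\mathbb G$ acts on the right, and every orbit is dense. The Haar measures define an invariant probability measure $m$ of full support. Let $x_0\in X$ be given by the trivial cosets. If a tensor $\mu$ on $U$ is $\Gamma$-invariant and $x\in X$ has component $\Gamma g$, put $\mu_x=g^*\mu$.

For $\sigma\in\mathcal P^*$, let $\varphi_\sigma$ be the lift to $U$ of its Teichmüller differential, defined up to a positive factor. Put
$$e_\sigma=|\varphi_\sigma|/\varphi_\sigma,\qquad H_t(\sigma,x)=w^{te_{\sigma,x}}|_{\mathbb R}\quad(0\le t<1).$$
Set $h_{\sigma,x}=H_{k(\sigma)}(\sigma,x)$ and $h_{0,x}=\mathrm{id}$. For periodic $\sigma,\tau$,
$$h_{\sigma,x}\circ h_{\tau,x}^{-1}\ \text{ has an }e^{d(\sigma,\tau)}\text{-quasiconformal extension to }U. \tag{1}$$
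So $h$ extends continuously to $T\times X$, and (1) persists. The map $h_{\tau,x}$ is the boundary map of $\tau$ on the leaf through $x$, and $h_{\tau,xg}$ is the normalization of $h_{\tau,x}\circ g$. Since orbits are dense, a single map $h_{\tau,x}$ determines $\tau$.

### Representatives

A *representative* of $\tau$ is a continuous map $F:X\to\mathcal Q$ such that:

- $F_x|_{\mathbb R}=h_{\tau,x}$;
- $F_{xg}$ is the normalization of $F_x\circ g$;
- $K(F):=\sup_xK(F_x)<\infty$.

It is *extremal* if $K(F)\le K(\tau)$.

Every homeomorphism of solenoids in the class $\tau$ that is $K$-quasiconformal on leaves gives a representative with $K(F)\le K$. Indeed, leaves are uniformized continuously [Ca], and homotopies do not change boundary values. The definition thus includes smooth maps, maps of Teichmüller type, and the almost invariant maps of [EMS]. We prove the theorems for this notion.

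We use two ways to produce nearly extremal representatives of periodic points.

**(A)** Let $F$ represent $\tau$, and let $\sigma\in\mathcal P$. Postcompose $F_x$ with the Douady–Earle extension of $h_{\sigma,x}\circ h_{\tau,x}^{-1}$. This extension is continuous in the boundary map and conformally natural. By (1), its dilatation tends uniformly to $1$ as $d(\sigma,\tau)\to0$ [DE]. We obtain a representative of $\sigma$ whose coefficients differ uniformly by $o(1)$ from those of $F$.

**(B)** Let $\tau_n\to\tau$ and $\sigma_n\to\tau$, with $\sigma_n$ periodic. Suppose $p_n\in[0,\tau_n]$ and $k(p_n)\to t$. Choose periodic $p_n'$ with $d(p_n,p_n')\to0$. Compose the Teichmüller maps from $0$ to $p_n'$ and from $p_n'$ to $\sigma_n$. This gives a representative of $\sigma_n$ with dilatation at most $K(\tau)+o(1)$.

Let $\mu_n$ and $\nu_n$ be the coefficients of the first map and of the composition. Let $\varrho$ be the Poincaré distance on the unit disc, with $\varrho(0,t)=\log K_t$. Almost everywhere,
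$$\varrho(0,\mu_n)\le\log K_t+o(1),\qquad \varrho(\mu_n,\nu_n)\le\log (K(\tau)/K_t)+o(1).$$
Poincaré geodesics are unique, so for $|e|=1$,
$$\nu_n\to k(\tau)e\quad\Longrightarrow\quad\mu_n\to te. \tag{2}$$

## 3. Behaviour on almost every leaf

Put $\mathcal D(\nu)=|1+\nu|^2/(1-|\nu|^2)$. On $|\nu|\le k$, its maximum is $K_k$, attained only at $\nu=k$.

Let $X_\Gamma\subset X$ be the fibre over the trivial coset of $\Gamma$. It is the profinite completion of $\Gamma$. Write $\mathbb E$ for the Haar average over $y\in X_\Gamma$.

The next lemma is a Reich–Strebel inequality (compare [Sa]). We prove it because our representatives need not be smooth.

**Lemma 3.** *Let $S=U/\Gamma$ and $0\ne\sigma\in T(S)$. Normalize $\varphi=\varphi_\sigma$ by $\int_S|\varphi|=1$. If $F$ represents $\sigma$ and has coefficients $\nu_x$, then*
$$K(\sigma)\le\int_S\mathbb E\,\mathcal D(\nu_y\varphi/|\varphi|)\,|\varphi|.$$

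*Proof.* Let $K=K(\sigma)$, and let $f\in\mathcal Q$ be the lifted Teichmüller map. Use the flat metrics in which $f$ is $(a,b)\mapsto(Ka,b)$.

For $y\in X_\Gamma$, the maps $F_y$ and $f$ have the same boundary values and bounded dilatation. They are therefore at uniformly bounded hyperbolic distance, and hence at flat distance at most some $C$. Moreover,
$$F_{y\gamma}=\gamma_*^{-1}F_y\gamma,\qquad \gamma\in\Gamma,\quad\gamma_*=f\gamma f^{-1}.$$

Let $v_y$ be the length of the horizontal derivative of $F_y$, and $J_y$ its Jacobian. The functions $\mathbb Ev_y$ and $\mathbb EJ_y$ descend to $S$. Horizontal arcs in the target minimize length. So $\mathbb Ev_y$ has integral at least $KL-2C$ along almost every horizontal arc of length $L$. Average over the area-preserving horizontal flow, using both orientations, and let $L\to\infty$. This gives $\int_S\mathbb Ev_y|\varphi|\ge K$.

If $\Omega$ is a fundamental polygon for $\Gamma$, invariance of Haar measure gives
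$$\int_S\mathbb EJ_y|\varphi|=\sum_\gamma\mathbb E\operatorname{area}(F_y\Omega\cap\gamma_*f\Omega)=\sum_\gamma\mathbb E\operatorname{area}(F_y\gamma^{-1}\Omega\cap f\Omega)=K.$$
Since $v_y^2/J_y=\mathcal D(\nu_y\varphi/|\varphi|)$, Cauchy–Schwarz finishes the proof. ∎

**Lemma 4.** *Let $\tau_n\to\sigma\in\mathcal P^*$.*

1. *If $F^n$ is an extremal representative of $\tau_n$, its coefficients tend to $k(\sigma)e_\sigma$ in measure on $X\times U$. Hence $F^n_x\to w^{k(\sigma)e_{\sigma,x}}$ in measure on $X$.*
2. *If $p_n\in[0,\tau_n]$ and $k(p_n)\to t$, then $h_{p_n,x}\to H_t(\sigma,x)$ in measure on $X$.*

*Proof.* Construction (A), respectively (B), gives representatives of $\sigma$ with dilatation at most $K(\sigma)+o(1)$. The integrand $\mathcal D$ in Lemma 3 is then at most $K(\sigma)+o(1)$ and has mean at least $K(\sigma)$.

So the coefficients tend to $k(\sigma)e_\sigma$ in measure on $X_\Gamma\times U$. By equivariance, this holds on $X_\Gamma g\times U$ for every $g\in\mathbb G$, and hence on $X\times U$. This proves part 1. Part 2 follows using (2). ∎

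A *quadrilateral* $Q$ will mean a pair of disjoint compact real intervals with rational endpoints. For $w\in\mathcal Q$, let $M(w,Q)$ be the modulus of the family of curves in $U$ joining the images of these intervals. It depends only on $w|_{\mathbb R}$, and does so continuously. Also $M(w,Q)\le K(w)M(\mathrm{id},Q)$.

For integrable differentials, Hakobyan and Šarić [HS] relate the growth of such moduli to vertical trajectories. We need a counterpart for periodic differentials.

**Lemma 5.** *For $\sigma\in\mathcal P^*$, $x\in X$ and every $Q$, we have $M(w^{te_{\sigma,x}},Q)/K_t\to0$ as $t\to1$.*

*Proof.* Write $M_t$ for the modulus and $K=K_t$. Map the image quadrilateral conformally onto $(0,1)\times(0,M_t)$, with the two intervals going to the vertical sides. Let $u_t$ be the real part of this map, pulled back to $U$.

In natural coordinates $a+ib$ of $\varphi_{\sigma,x}$, the pulled-back Dirichlet form is
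$$\mathcal E_t(u,v)=\int_U(K^{-1}u_av_a+Ku_bv_b)\,da\,db.$$
Computing in the rectangle gives $\mathcal E_t(u_t,u_t)=\mathcal E_t(u_t,u_0)=M_t\le KM_0$. Hence
$$\|K^{-1}\partial_au_t\|_2^2+\|\partial_bu_t\|_2^2\le M_0,\qquad \frac{M_t}{K}=\int_U\partial_bu_t\,\partial_bu_0\,da\,db+O(K^{-1}).$$

Let $q$ be any weak $L^2$ limit of $\partial_bu_t$ as $t\to1$. Since $K^{-2}\partial_a^2u_t+\partial_b^2u_t=0$, we get $\partial_bq=0$. So $|q|$ is constant on almost every vertical trajectory. The flat metric is complete, so these trajectories are embedded lines of infinite length. As $q\in L^2$, it vanishes. Thus $M_t/K\to0$. ∎

**Lemma 6.** *There is a dense $G_\delta$ set $\mathcal R\subset T\setminus\{0\}$ such that, for $\tau\in\mathcal R$:*

1. *As $\sigma\to\tau$ in $\mathcal P^*$, the fields $e_\sigma$ converge in measure on $X\times U$ to a field $e_\tau$ of modulus one.*
2. *For almost every $x$ and every $Q$, $\ \inf_tM(w^{te_{\tau,x}},Q)/K_t=0$.*

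*Proof.* Convergence in measure is completely metrizable. By Lemma 4(1), the map $\sigma\mapsto e_\sigma$ is continuous on $\mathcal P^*$. It therefore extends continuously to the $G_\delta$ set $\mathcal R_0\supset\mathcal P^*$ of nonzero points at which its oscillation vanishes.

By bounded convergence, the functions
$$a_{Q,t}(\tau)=K_t^{-1}\int_XM(w^{te_{\tau,x}},Q)\,dm(x)$$
are continuous on $\mathcal R_0$. Let $\mathcal R$ be the set where $\inf_ta_{Q,t}=0$ for all $Q$. It is a $G_\delta$, and it contains $\mathcal P^*$ by Lemma 5. Its points satisfy both assertions. ∎

## 4. Extremal maps and geodesics force stability

Call $\tau\in\mathcal R$ *stable* if, for almost every $x$ and every $t\in[0,1)$, the limit
$$\lim_{\mathcal P^*\times X\ni(\sigma,y)\to(\tau,x)}H_t(\sigma,y) \tag{3}$$
exists. For almost every $x$, this limit must equal $w^{te_{\tau,x}}|_{\mathbb R}$ for all $t$. To see this, take $y=x$ and a sequence with $e_{\sigma_n}\to e_\tau$ almost everywhere.

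**Proposition 7.** *Outside a set of the first category, every $\tau\in\mathcal R$ that has an extremal representative, or for which $[0,\tau]$ is infinite, is stable.*

*Proof.* We start with a general observation. Let $Y$ be a separable metric space and $E\subset T\times Y$. For a countable base $(O_i)$ of $Y$, let $E_i$ be the closure of the projection of $E\cap(T\times O_i)$ to $T$. The set $\bigcup_i\partial E_i$ is of the first category. If $\tau$ is outside this set, $(\tau,z)\in E$ and $\varepsilon>0$, then:

$(*)$ Every $\sigma$ near $\tau$ is a limit of points $\tau_n$ for which there are $z_n$ with $(\tau_n,z_n)\in E$ and $\operatorname{dist}(z_n,z)<\varepsilon$.

Indeed, choose $O_i\ni z$ of diameter less than $\varepsilon$. Then $\tau$ is interior to $E_i$.

*Extremal maps.* Take $Y=C(X,\mathcal Q)$, and let $E$ consist of the pairs $(\tau,F)$ with $F$ an extremal representative of $\tau$. By $(*)$ and Lemma 4(1), every $\sigma\in\mathcal P^*$ near $\tau$ satisfies
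$$\operatorname{dist}(w^{k(\sigma)e_{\sigma,x}},F_x)\le\varepsilon$$
for almost all $x$, and so for all $x$ by continuity. Thus the Teichmüller representatives converge to $F$ uniformly on $X$ as $\sigma\to\tau$. In particular $F_x=w^{ke_{\tau,x}}$ for almost every $x$, where $k=k(\tau)$.

Fix such an $x$. Let $(\sigma_n,y_n)\to(\tau,x)$, and put $k_n=k(\sigma_n)$ and $f_n=w^{k_ne_{\sigma_n,y_n}}$. Then $f_n\to F_x$. On any disc $D\Subset U$,
$$(1-k_n^2)\int_D|\partial f_n|^2=\operatorname{area}f_n(D)\longrightarrow\operatorname{area}F_x(D)=(1-k^2)\int_D|\partial F_x|^2.$$
So $\partial f_n$ and $\bar\partial f_n$ converge weakly in $L^2(D)$ with convergence of norms, and hence strongly. Since $\partial F_x\ne0$ almost everywhere, $e_{\sigma_n,y_n}\to e_{\tau,x}$ in measure. This gives (3) for every $t$.

*Infinite intervals.* Take $Y=T$ and $E=\{(\tau,p):p\in[0,\tau]\}$. Fix $p\in[0,\tau]$ and put $t=k(p)$. For $\sigma\in\mathcal P^*$ near $\tau$, property $(*)$ gives $\tau_n\to\sigma$ and $p_n\in[0,\tau_n]$ with $d(p_n,p)<\varepsilon$. Along a subsequence, $k(p_n)\to t'$ with $|\log(K_{t'}/K_t)|\le\varepsilon$.

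By (1) and Lemma 4(2), the map $H_{t'}(\sigma,x)\circ h_{p,x}^{-1}$ has an $e^\varepsilon$-quasiconformal extension for almost all $x$. This is a closed condition, so it holds for all $x$. Hence $H_t(\sigma,x)\circ h_{p,x}^{-1}$ has an $e^{2\varepsilon}$-quasiconformal extension. As $\varepsilon$ is arbitrary, (3) exists for this $t$ and every $x$, and equals $h_{p,x}$.

In particular, $t$ determines $p$. So if $[0,\tau]$ is infinite, (3) exists for infinitely many $t\in[0,k(\tau)]$.

For $\xi\in\mathbb R$, the functions $t\mapsto H_t(\sigma,y)(\xi)$ extend holomorphically to $|t|<1$, with locally uniform bounds. To obtain the extension, reflect $e_{\sigma,y}$ to the lower half-plane, multiply by complex $t$, and solve the normalized Beltrami equation on the sphere [AB]. By Vitali's theorem, these functions converge for every $t$ along any sequence $(\sigma_n,y_n)\to(\tau,x)$. Compactness makes the convergence uniform in $\xi$, in the spherical metric. Thus $\tau$ is stable. ∎

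## 5. Approximations with integrable limits

For a hyperbolic surface $Y$, let $K_Y(\mu)$ be the least dilatation in the Teichmüller class of $\mu$. Gradients and Lipschitz conditions in this section refer to the hyperbolic metric.

**Lemma 8.** *Let $\varphi\ne0$ be a holomorphic quadratic differential on $Y$, and let $\chi\ge0$ be Lipschitz with compact support. Suppose $\|\mu\|_\infty\le k$, and $\mu=k|\varphi|/\varphi$ where $\chi>0$. Then, with an absolute constant $C$,*
$$\Big(\frac1{K_Y(\mu)}-\frac1{K_k}\Big)\int_Y\chi|\varphi|\le CK_k\int_Y|\nabla\chi||\varphi|.$$

*Proof.* Write $Y=U/\Lambda$ and take a fundamental domain $\Omega$. Define
$$u_0(z)=\frac1\pi\int_\Omega\frac{(w-\bar w)^2}{(z-w)(z-\bar w)^2}\,\varphi(w)\,\bar\partial\chi(w)\,dA(w),\qquad u=\sum_{\gamma\in\Lambda}(u_0\circ\gamma)\gamma'^2.$$
By scaling, the kernel has $L^1(U)$ norm in $z$ equal to a finite constant times $\operatorname{Im}w$. So $\bar\partial u=\varphi\bar\partial\chi$ and $\|u\|_{L^1(Y)}\le C_0\int_Y|\nabla\chi||\varphi|$. In particular, $\chi\varphi-u$ is holomorphic and integrable.

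For integrable measurable quadratic differentials $\psi$, put
$$L(\psi)=\int_Y\frac{(1+|\mu|^2)|\psi|-2\operatorname{Re}(\mu\psi)}{1-|\mu|^2}-\frac{\|\psi\|_1}{K_Y(\mu)}.$$
The first Reich–Strebel inequality [GL, Ch. 4] states that $L(\psi)\ge0$ when $\psi$ is holomorphic. The functional $L$ is $2K_k$-Lipschitz on $L^1$. Hence $-L(\chi\varphi)\le2K_k\|u\|_1$, which is the assertion. ∎

The next construction adapts an idea from [EMS, §4]: raise the dilatation on a long piece of a cyclic cover. We then unwrap the rest of the surface.

**Lemma 9.** *Every nonempty open subset of $T$ contains a sequence $\sigma_n\in\mathcal P^*$ such that positive multiples of $\varphi_{\sigma_n}$ converge locally uniformly on $U$ to a function $\phi\not\equiv0$ that is integrable on some half-disc centred on $\mathbb R$.*

*Proof.* Choose $\sigma=[k|\varphi|/\varphi]\ne0$ in the open set, defined on $S=U/\Gamma$. Choose $k<k'<k''<1$ so that the closed ball of radius $\log(K_{k''}/K_k)$ about $\sigma$ lies in the open set.

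Take the $N$-fold cyclic cover $S'$ of $S$ dual to a nonseparating simple closed geodesic. Remove one lift of that geodesic, obtaining a connected subsurface $R\subset S'$. Let $\chi$ be compactly supported in $R$ and equal to $1$ outside a fixed collar of the removed curve, with a fixed profile on that collar. Then
$$\int|\nabla\chi||\varphi|\Big/\int\chi|\varphi|=O(1/N).$$

The group $\Lambda=\pi_1(R)$ is a finitely generated Fuchsian group of the second kind. By Scott's theorem [Sc], it is the intersection of a decreasing sequence of finite-index subgroups $\Gamma_n\le\pi_1(S')$. The surface $R$ lifts homeomorphically to $R_n\subset S_n=U/\Gamma_n$.

Let $\sigma_n$ be the class of the coefficient equal to $k''|\varphi|/\varphi$ on $R_n$ and to $k|\varphi|/\varphi$ elsewhere on $S_n$. It lies in the given open set. By Lemma 8, we can fix $N$ so that $K(\sigma_n)\ge K_{k'}$ for all $n$.

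Normalize $\varphi_n=\varphi_{\sigma_n}$ to have norm one on $S_n$, and put $a_n=\int_{R_n}|\varphi_n|$. Lemma 3 gives
$$K_{k'}\le a_nK_{k''}+(1-a_n)K_k,$$
so $\inf a_n>0$.

Each compact subset of $U$ maps to $S_n$ with multiplicity bounded independently of $n$. So a subsequence of $\varphi_n$ converges locally uniformly to some $\phi$. One fixed compact set covers every $R_n$, so $\phi\not\equiv0$.

Finally, take a half-disc, centred at an ordinary point of $\Lambda$, that is disjoint from its other $\Lambda$-translates. Each of its compact subsets embeds in $S_n$ for large $n$. So the integral of $|\phi|$ over the half-disc is at most one. ∎

Let $K_U(\tau)$ be the least dilatation of an extension of $h_{\tau,x_0}$ to $U$. It is continuous by (1), so
$$V=\{\tau:K_U(\tau)<K(\tau)\}$$
is open. McMullen [Mc] proved that the lift to $U$ of a nonconformal Teichmüller map between closed hyperbolic surfaces is not extremal. Thus $V\supset\mathcal P^*$, and $V$ is dense.

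Put $B=\{z\in U:|z|<1\}$.

**Proposition 10.** *Let $\tau\in V$, and let $Z\subset X$ be compact with $m(Z)>1/2$. There are $x\in Z$ and a sequence $(\sigma_i,x_i)\to(\tau,x)$, with $\sigma_i\in\mathcal P^*$, such that positive multiples of $\varphi_{\sigma_i,x_i}$ converge locally uniformly on $B$ to an integrable function $\psi\not\equiv0$.*

*Proof.* Apply Lemma 8 with $Y=U$. There is a constant $A$ such that
$$\int_U\chi|\varphi_\sigma|\le A\int_U|\nabla\chi||\varphi_\sigma| \tag{4}$$
for all $\sigma\in\mathcal P^*$ near $\tau$ and all compactly supported Lipschitz $\chi\ge0$.

Let $r(z)$ be the hyperbolic distance from $z$ to $U\setminus B$. The set
$$B'=\{z\in U:\ |z|\le e^{-1},\ r(z)\le2Ae^6\}$$
is compact in $B$. Let $\mathcal K$ be the set of holomorphic functions on $B$ with
$$\int_B|\psi|\le1,\qquad\int_{B'}|\psi|\ge e^{-6}/2.$$
It is compact for locally uniform convergence, and $0\notin\mathcal K$.

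Fix a small neighbourhood of $\tau$ and an open set $O\supset Z$. Take $\sigma_n$ and $\phi$ from Lemma 9 in that neighbourhood. Inequality (4) passes to $\phi$ and to its Möbius pullbacks. We claim that there is $g\in\mathbb G$ such that $x_0g\in O$ and a positive multiple of $g^*\phi|_B$ lies in $\mathcal K$.

For $\xi$ in the open diameter of the half-disc of Lemma 9, put
$$g_{\xi,j}(z)=\xi+e^{-j}z,\qquad I_j(\xi)=\int_{g_{\xi,j}(B)}|\phi|.$$
These integrals decrease with $j$ and are finite for large $j$.

*Many scales are doubling.* Suppose $I_j(\xi)\le e^{-3j}$ for all large $j$. By the mean value inequality, $\phi$ then has nontangential limit $0$ at $\xi$. By the Luzin–Privalov uniqueness theorem, this happens only on a null set.

So for almost every $\xi$, we have $I_N(\xi)>e^{-3N}$ for infinitely many $N$. For such $N$, at most $N/2+O(1)$ indices $j<N$ can fail to satisfy
$$I_{j+1}(\xi)\ge e^{-6}I_j(\xi). \tag{5}$$
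Thus the indices satisfying (5) have upper density at least $1/2$.

*Many scales lie in $O$.* Let $a(z)=z/e$, so that $g_{\xi,j}=g_{\xi,0}a^j$. The time-one map of the geodesic flow is ergodic on every $\Gamma\backslash\mathbb G$. Hence $(x_0ga^j)_j$ equidistributes in $(X,m)$ for almost every $g$.

This property depends only on $g(0)$. Indeed, if $b$ fixes $0$, then $a^{-j}ba^j$ converges in $\mathbb G$, and $\mathbb G$ preserves $m$. So for almost every $\xi$, the indices with $x_0g_{\xi,j}\in O$ have lower density at least $m(O)>1/2$.

We can therefore choose $\xi,j$ satisfying (5), with $I_j(\xi)<\infty$ and $x_0g_{\xi,j}\in O$. Put $g=g_{\xi,j}$ and $\psi_0=g^*\phi/I_j(\xi)$. Then $\psi_0$ has mass one on $B$, and mass at least $e^{-6}$ on $e^{-1}B$.

*Mass does not escape.* Apply (4) to $\psi_0$ and $\chi=\min(r,L)\,\theta_s$. Here $\theta_s$ is the $1$-Lipschitz cutoff equal to $1$ on the hyperbolic ball of radius $s$ about $i$, and to $0$ outside radius $s+1$. Let $s\to\infty$, using integrability on $B$, and then let $L\to\infty$. We get $\int_Br|\psi_0|\le A$.

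So the region $r>2Ae^6$ carries mass at most $e^{-6}/2$. Hence $\psi_0|_B\in\mathcal K$, which proves the claim.

For this $g$, positive multiples of $\varphi_{\sigma_n,x_0g}$ converge to $\psi_0$. Now shrink the neighbourhood to $\tau$ and shrink $O$ to $Z$. The sets $\mathcal K$ and $Z$ are fixed and compact, so a diagonal subsequence proves the proposition. ∎

## 6. A dichotomy for integrable differentials

Let $\psi\not\equiv0$ be holomorphic and integrable on $B$. We use the standard trajectory structure in a simply connected domain [St, §§14, 19]. Apart from countably many critical ones, the vertical trajectories are disjoint properly embedded lines. Each separates $B$ and meets any horizontal arc at most once.

The transverse measure $|\operatorname{Re}(\sqrt\psi\,dz)|$ defines a $\sigma$-finite measure $\lambda$ on the set of these lines. The lines meeting an arc $c$ have measure at most $\int_c|\psi|^{1/2}|dz|$. For measurable $f\ge0$,
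$$\int_Bf|\psi|\,dA=\int\Big(\int_\alpha f|\psi|^{1/2}|dz|\Big)d\lambda(\alpha). \tag{6}$$
Taking $f=1$ and $f=|\psi|^{-1/2}$ shows that almost every $\alpha$ has finite flat length $\ell(\alpha)$ and finite Euclidean length. In particular, both its ends converge to points of $\partial B$.

**Proposition 11.** *At least one of the following holds.*

(a) *The function $\psi$ has a finite nonzero nontangential limit at some point of $(-1,1)$.*

(b) *The vertical trajectories with two distinct endpoints in $(-1,1)$ have positive $\lambda$-measure.*

*Proof.* Assume that (b) fails. We show that $\psi$ lies locally in a Hardy class. The argument combines the subharmonicity of distances between harmonic maps to trees with the method of Kolmogorov's theorem on conjugate functions.

Let $\Pi=(-\frac14,\frac14)\times(0,\frac12)$. Fix a smooth function $0\le\eta\le1$, compactly supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$. Write
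$$\langle u\rangle(y)=\int\eta(\xi)u(\xi+iy)\,d\xi.$$
If $u$ is continuous, subharmonic and integrable on $\Pi$, then $\langle u\rangle''\ge-\int\eta''u\,d\xi$ in the sense of distributions. Integrating twice gives
$$\langle u\rangle=\text{a convex function}+O(\|u\|_{L^1(\Pi)})\quad\text{on }(0,\tfrac12). \tag{7}$$

*Step 1: a subharmonic function.* Let $\delta(z,w)$ be the measure of the set of trajectories separating $z$ from $w$. This is a continuous pseudometric, bounded by the flat distance.

Disjoint separating lines can split four points into two pairs in at most one of the three possible ways. Hence, for any four points, the two largest of the sums
$$\delta_{12}+\delta_{34},\qquad\delta_{13}+\delta_{24},\qquad\delta_{14}+\delta_{23}$$
are equal. This is the four-point condition, so the metric quotient of $(B,\delta)$ embeds isometrically in an $\mathbb R$-tree.

In a small rectangle with natural coordinate $\zeta$, we have $\delta(z,w)=|\operatorname{Re}\zeta(z)-\operatorname{Re}\zeta(w)|$. So the map to the tree is locally a geodesic composed with the harmonic function $\operatorname{Re}\zeta$. The distance between points on two geodesics in a tree is jointly convex in their parameters.

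It follows that, for $0<s<\frac14$, the function
$$u_s(z)=\delta(z,z+s)$$
is subharmonic on $\Pi$. The isolated zeros of $\psi(z)\psi(z+s)$ are removable by continuity.

*Step 2: bounds for $u_s$.* Constants below do not depend on $s$ or $y$. Since $u_s(z)\le\int_0^s|\psi(z+v)|^{1/2}dv$, we have
$$\|u_s\|_{L^1(\Pi)}\le Cs,\qquad\langle u_s\rangle(\tfrac12)\le Cs.$$

Consider the trajectories with one endpoint in $[-\frac12,\frac12]$ and the other on the closed unit semicircle. Their Euclidean lengths are at least $\frac12$. By (6), their total measure is at most $2\int_B|\psi|^{1/2}dA<\infty$. Let $\omega$ be the finite measure on $[-\frac12,\frac12]$ obtained by pushing this measure forward to the first endpoint.

Suppose a trajectory separates $\xi+iy\in\Pi$ from $\xi+s+iy$. Apart from a null set of trajectories, one of the following holds:

- It meets one of the two Euclidean vertical segments from these points to $\mathbb R$.
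- It ends at $\xi$ or $\xi+s$. Such trajectories form a null set for all but countably many $\xi$.
- It has one endpoint in $(\xi,\xi+s)$ and the other outside $[\xi,\xi+s]$. As (b) fails, such trajectories have measure $\omega((\xi,\xi+s))$.

Integrating in $\xi$ gives
$$\langle u_s\rangle(y)\le s\|\omega\|+2\int_{B\cap\{\operatorname{Im}z<y\}}|\psi|^{1/2}dA.$$
So $\limsup_{y\to0}\langle u_s\rangle(y)\le Cs$. By (7), we get $\langle u_s\rangle\le Cs$ on all of $(0,\frac12)$.

As $s\to0$, we have $u_s/s\to|\operatorname{Re}\sqrt\psi|$ away from the zeros of $\psi$. Fatou's lemma yields
$$\sup_y\ \langle|\operatorname{Re}\sqrt\psi|\rangle(y)<\infty. \tag{8}$$

*Step 3: a Hardy class.* Define $\Phi(v)=\operatorname{Re}(1+v)^{1/2}$ for $\operatorname{Re}v\ge0$, and extend it by $\Phi(-v)=\Phi(v)$. The definitions agree on the imaginary axis. We have $(|v|/2)^{1/2}\le\Phi(v)\le(1+|v|)^{1/2}$.

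The even function $\Psi(v)=|\operatorname{Re}v|-\Phi(v)$ is harmonic off the imaginary axis. Its derivative away from that axis, on either side, is
$$1-\tfrac12\operatorname{Re}(1+v)^{-1/2}\ge\tfrac12\qquad(v\in i\mathbb R).$$
So $\Psi$ is subharmonic. Thus $\Psi(\sqrt\psi)$ is well defined, continuous, subharmonic and integrable on $\Pi$.

A convex function on a bounded interval is bounded below, so (7) shows that $\langle\Psi(\sqrt\psi)\rangle$ is bounded below. With (8), this gives
$$\sup_y\ \langle|\psi|^{1/4}\rangle(y)<\infty.$$

Choose Lebesgue points $\xi_1<\xi_2$ of the integrable function $\xi\mapsto\int_0^{1/2}|\psi(\xi+iy)|^{1/4}dy$, with $\eta=1$ between them. The rectangle $(\xi_1,\xi_2)\times(0,\frac12)$ is then exhausted by rectangles on whose boundaries $\int|\psi|^{1/4}|dz|$ stays bounded. That is, $\psi$ belongs to its Smirnov class $E^{1/4}$.

A nonzero function of class $E^p$ in a Jordan domain with rectifiable boundary has finite nonzero nontangential limits almost everywhere [Du, Theorem 10.3]. So (a) holds. ∎

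## 7. Proof of Theorem 1

The set $\mathcal R\cap V$ is residual. By Proposition 7, it suffices to show that none of its points is stable.

Suppose $\tau\in\mathcal R\cap V$ is stable. Choose a compact set $Z\subset X$ with $m(Z)>1/2$ such that, at every $x\in Z$:

- the limit (3) equals $w^{te_{\tau,x}}|_{\mathbb R}$ for all $t$;
- the conclusion of Lemma 6(2) holds.

Take $x\in Z$, $(\sigma_i,x_i)$ and $\psi$ from Proposition 10. For each $t$, let $W_t$ be a subsequential limit of $w^{te_{\sigma_i,x_i}}$. Its coefficient on $B$ is $t|\psi|/\psi$. By the choice of $Z$,
$$\inf_tM(W_t,Q)/K_t=0\quad\text{for every }Q. \tag{9}$$
Also, with $k=k(\tau)$, continuity of $h$ and $k(\sigma_i)\to k$ give $W_k|_{\mathbb R}=h_{\tau,x}$. Now apply Proposition 11.

*Case (a).* Let $\psi$ have nontangential limit $c\ne0$ at $\xi$, and put $g_r(z)=\xi+rz$. As $r\to0$, the coefficient of $W_k\circ g_r$ converges on $U$ to the constant $k|c|/c$. A map in $\mathcal Q$ with constant coefficient is real-affine and fixes $\mathbb R$ pointwise. Hence $h_{\tau,xg_r}\to\mathrm{id}$.

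At an accumulation point $y$ of $xg_r$, we get $h_{\tau,y}=\mathrm{id}$. So $\tau=0$, contradicting $\tau\in\mathcal R$.

*Case (b).* By countability, the two intervals of some quadrilateral $Q$ are joined by a family $\mathcal A$ of vertical trajectories of finite flat length, with $\lambda(\mathcal A)>0$.

In natural coordinates of $\psi$, the conformal structure pulled back by $W_t$ is $K_t^2da^2+db^2$. Any density $\rho$ admissible for $\mathcal A$ in this structure satisfies $\int_\alpha\rho^2db\ge1/\ell(\alpha)$, by Cauchy–Schwarz. The area element is $K_t\,da\,db$, so (6) gives
$$M(W_t,Q)\ge K_t\int_{\mathcal A}\frac{d\lambda(\alpha)}{\ell(\alpha)}.$$
The integral is positive and independent of $t$. This contradicts (9). ∎

## 8. Proof of Theorem 2

*Part 1.* We may assume $\tau\ne0$. Suppose we are given two extremal representatives $F,F'$ of $\tau$, or two points $p,p'\in[0,\tau]$ with $k(p)=k(p')=t$.

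Choose $\sigma_n\to\tau$ in $\mathcal P^*$, with Teichmüller differentials $\varphi_n$ of norm one on $S_n=U/\Gamma_n$. Construction (A), respectively (B), gives two representatives of $\sigma_n$ with dilatations at most $L_n$, where $L_n\to K(\tau)$. Let $\nu^{n,1}$ and $\nu^{n,2}$ be their coefficients. On $X_{\Gamma_n}\times U$, put
$$q_n(y,\cdot)=\sum_{j=1}^2\big(L_n-\mathcal D(\nu_y^{n,j}\varphi_n/|\varphi_n|)\big)\ge0.$$
By Lemma 3, $\int_{S_n}\mathbb Eq_n|\varphi_n|\le\varepsilon_n$ for some positive $\varepsilon_n\to0$.

Let $d_U$ be hyperbolic distance, and let $c<\infty$ be the integral of $e^{-2d_U(i,\cdot)}$ against hyperbolic area. Define
$$N_n(y,z)=\int_Ue^{-2d_U(z,w)}\Big(1+\frac{q_n(y,w)}{\varepsilon_n}\Big)|\varphi_n(w)|\,dA(w).$$
By unfolding, $\mathbb EN_n$ has integral at most $2c$ over $S_n$ against hyperbolic area. The function $|\varphi_n(z)|(\operatorname{Im}z)^2$ has integral one. So there are $y_n,z_n$ with
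$$0<N_n(y_n,z_n)\le2c\,|\varphi_n(z_n)|(\operatorname{Im}z_n)^2. \tag{10}$$

Choose $g_n\in\mathbb G$ with $g_n(i)=z_n$, and put $x_n=y_ng_n$. Scale $g_n^*\varphi_n$ by a positive constant to have modulus one at $i$. By (10), these functions are bounded in $L^1_{\rm loc}$. After passing to a subsequence, they converge locally uniformly to some $\varphi\not\equiv0$, and $x_n\to x$.

Inequality (10) also shows that $q_n(y_n,g_n(\cdot))\to0$ in measure. Hence both coefficients $\nu^{n,j}_{x_n}$ tend in measure to $k(\tau)|\varphi|/\varphi$.

In the first case, this gives $F_x=w^{k(\tau)|\varphi|/\varphi}=F'_x$. The orbit of $x$ is dense, so $F=F'$.

In the second case, (2) gives $h_{p,x}=w^{t|\varphi|/\varphi}|_{\mathbb R}=h_{p',x}$, so $p=p'$. Thus there is at most one geodesic from $0$ to $\tau$.

*Part 2.* For $\tau\in\mathcal R$, choose $\sigma_n\to\tau$ in $\mathcal P^*$ with $e_{\sigma_n}\to e_\tau$ almost everywhere. The set of $x$ for which $e_{\sigma_n,x}$ converges almost everywhere on $U$ is $\mathbb G$-invariant and has full measure. On this set the limit is equivariant, and
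$$w^{k(\tau)e_{\tau,x}}|_{\mathbb R}=\lim_nh_{\sigma_n,x}=h_{\tau,x}.$$
So $k(\tau)e_\tau$ is the required coefficient. ∎

## References

[AB] L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, *Ann. of Math.* 72 (1960).

[Ca] A. Candel, Uniformization of surface laminations, *Ann. Sci. École Norm. Sup.* 26 (1993).

[DE] A. Douady and C. Earle, Conformally natural extension of homeomorphisms of the circle, *Acta Math.* 157 (1986).

[Du] P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[EMS] A. Epstein, V. Markovic and D. Šarić, Extremal maps of the universal hyperbolic solenoid, arXiv:math/0604411.

[GL] F. Gardiner and N. Lakic, *Quasiconformal Teichmüller Theory*, AMS, 2000.

[HS] H. Hakobyan and D. Šarić, Limits of Teichmüller geodesics in the universal Teichmüller space, arXiv:1505.06695.

[LV] O. Lehto and K. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

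[Mc] C. McMullen, Amenability, Poincaré series and quasiconformal maps, *Invent. Math.* 97 (1989), 95–127.

[NS] S. Nag and D. Sullivan, Teichmüller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle, *Osaka J. Math.* 32 (1995).

[Sa] D. Šarić, On quasiconformal deformations of the universal hyperbolic solenoid, *J. Anal. Math.* 105 (2008).

[Sc] P. Scott, Subgroups of surface groups are almost geometric, *J. London Math. Soc.* 17 (1978); correction, 32 (1985).

[St] K. Strebel, *Quadratic Differentials*, Springer, 1984.

[Su] D. Sullivan, Linking the universalities of Milnor–Thurston, Feigenbaum and Ahlfors–Bers, in *Topological Methods in Modern Mathematics*, Publish or Perish, 1993.
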